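# The essential spectrum of the Steklov problem in a subanalytic domain has no gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Steklov problem, and the Steklov–Neumann problem of linear water-wave theory, in an arbitrary bounded subanalytic domain in $\mathbb R^n$, $n\ge2$. We prove that the essential spectrum is either empty or a half-line $[\lambda_\dagger,\infty)$, and we give a variational formula for $\lambda_\dagger$. Consequently, the eigenvalues of blunted domains generate exactly the spectrum of the singular domain. Both statements fail for a non-subanalytic cusp which is bi-Lipschitz equivalent to the quadratic one. The proof uses no model of the singularity. It rests on commuting Lipschitz vector fields adapted to the domain, a virial identity and an entropy estimate.

## 1. Introduction.

### 1.1. Formulation of the problem.

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded subanalytic domain, for instance a bounded domain described by finitely many polynomial inequalities. Peaks, cuspidal edges, slits and tangencies of any order may occur, in any combination. Let $\Gamma\subset\partial\Omega$ be a subanalytic set of positive $(n-1)$-dimensional measure. We study the problem
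$$\Delta u=0\ \text{ in }\Omega,\qquad \partial_\nu u=\lambda u\ \text{ on }\Gamma,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega\setminus\Gamma. \tag{1.1}$$
For $\Gamma=\partial\Omega$ this is the Steklov problem. For a horizontal $\Gamma$ it describes water waves in a basin.

Outside a compact subanalytic set $S$ of dimension at most $n-2$, the boundary is an analytic hypersurface. There, functions in $H^1(\Omega)$ have one-sided traces; on a slit both sides are counted. All functions are real. We set
$$q(u,v)=\int_\Omega\nabla u\cdot\nabla v\,dx,\qquad b(u,v)=\int_\Gamma uv\,dS,\qquad Q_\lambda=q-\lambda b,$$
and write $q(u)=q(u,u)$, and so on. Let $\mathcal H$ be the Hilbert space of those $u\in H^1(\Omega)$ for which
$$\|u\|^2=q(u)+b(u)+\|u\|_0^2<\infty,$$
where $\|\cdot\|_0$ is the norm of $L^2(\Omega)$.

The spectrum $\sigma$ of (1.1) consists of those $\lambda$ for which $Q_\lambda:\mathcal H\to\mathcal H^*$ is not invertible. The essential spectrum $\sigma_{\rm ess}$ consists of those for which it is not Fredholm. These are the spectrum and the essential spectrum of the self-adjoint Dirichlet-to-Neumann operator in $L^2(\Gamma)$ associated with $q$; cf. [2, 15].

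Nazarov and Taskinen [12] found that $\sigma_{\rm ess}$ can be non-empty although $\Omega$ is bounded. For a peak $\{(y,z):z^{-m}y\in\omega,\ z>0\}$ it is

- empty if $m<2$,
- equal to $[(n-\frac32)^2|\omega|/|\partial\omega|,\infty)$ if $m=2$,
- equal to $[0,\infty)$ if $m>2$.

Essential spectrum also occurs for rotational cusps and cuspidal edges in a pond [13, 14]; see [8] for critically submerged bodies. In [15], Nazarov and Taskinen blunted the quadratic peak at a distance $\varepsilon$ from its tip. They showed that eigenvalues return again and again to every point above the threshold as $\varepsilon\to0$, and that these "blinking eigenvalues" generate the continuous spectrum. More recently, Fritzsch, Grieser and Schrohe have treated fibred cusps by a pseudodifferential calculus, and a formula for the bottom of the essential spectrum has been announced in that setting; see the account in [6].

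Each of these works starts from an explicit model of the singularity. A general semialgebraic singularity has no such model, since many different scales may interact near one point. The goal of this paper is to show that the half-line, and the mechanism which produces it, persist nevertheless.

### 1.2. The results.

For $p\in\partial\Omega$ define the local threshold
$$\Lambda(p)=\lim_{\delta\to0}\ \inf\{q(u)/b(u):u\in\mathcal H,\ b(u)>0,\ \operatorname{supp}u\subset B(p,\delta)\}\in[0,\infty].$$
This function is lower semicontinuous. Put $\lambda_\dagger=\min_p\Lambda(p)$.

**Theorem 1.1.** *For all $\Omega$ and $\Gamma$ as above, $\sigma_{\rm ess}=[\lambda_\dagger,\infty)$. In particular, if the spectrum is not discrete, then it consists of a half-line and of isolated eigenvalues of finite multiplicity below it.*

To blunt the domain, let $\mathcal H^\varepsilon$ consist of the functions in $\mathcal H$ which vanish in the $\varepsilon$-neighbourhood of $S$. The problem restricted to $\mathcal H^\varepsilon$ has a discrete spectrum $\sigma^\varepsilon$.

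**Corollary 1.2.** *If $\lambda\in\sigma$, then $\operatorname{dist}(\lambda,\sigma^\varepsilon)\to0$ as $\varepsilon\to0$. If $\lambda\notin\sigma$, this distance stays bounded away from zero. The same holds for any family of closed subspaces of $\mathcal H$ whose orthogonal projections converge strongly to the identity.*

Some assumption like subanalyticity is needed. In Section 5.2 we give a planar cusp, bounded by two $C^{1,1}$ curves, whose essential spectrum has a gap, although every point of the gap is a blinking eigenvalue.

The proof of Theorem 1.1 goes by induction on $n$. Suppose that $\lambda$ lies in a gap. A repulsive potential at the distance $\varepsilon$ from a singular point produces blinking solutions $u^\varepsilon$, and we show that they form a Weyl sequence, which is a contradiction. For this we construct in Section 3 a vector field whose flow raises every local length of the domain to a power. In Section 4 we combine the virial identity for this field with the equation tested against $u\log u^2$. Only entropies remain. They are of size $\log|\log\varepsilon|$, whereas the mass of $u^\varepsilon$ at the distance $\varepsilon$ enters with the factor $|\log\varepsilon|$.

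The idea of making Weyl sequences out of blinking solutions is from [15]. Lipschitz vector fields tangent to singular sets go back to Mostowski [11] and Parusiński [16], and our cells are built on Valette's regular systems [17, 18]. The test function $u\log u^2$ is familiar from logarithmic Sobolev inequalities [7]. We also use IMS localization, Persson's description of the threshold [4], and Agmon's weights [1].

## 2. Known facts.

### 2.1. Subanalytic sets and elliptic regularity.

"Subanalytic" will mean globally subanalytic. We use freely the basic properties of such sets, such as generic analyticity, definable choice and dimension theory [3, 5]. We also need the following results.

$1^\circ$. *Embedding* [19]. If $\Omega$ is bounded, open and subanalytic, then $H^1(\Omega)$ is compactly embedded in $L^{p}(\Omega)$ for some $p>2$.

$2^\circ$. *Preparation* [9, 16]. For a subanalytic function $f(x',t)$, $t\in\mathbb R$, there is a finite subanalytic partition such that on each piece $f=a(x')|t-c(x')|^\alpha U(x',t)$. Here $a$ and $c$ are subanalytic, $\alpha\in\mathbb Q$ and $\frac12\le U\le2$.

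$3^\circ$. *Uniformization and normal crossings* [3]. A compact subanalytic set of dimension $d$ is the union of the images of finitely many analytic maps of the closed cube $[-1,1]^d$. These maps can be chosen so that each of finitely many given polynomials pulls back to zero, or to a monomial times a non-vanishing analytic function.

$4^\circ$. *Regular systems* [17, Prop. 3.10], [18]. A nowhere dense subanalytic set $Z\subset\mathbb R^n$ is contained in a finite union $H_1\cup\dots\cup H_m$ with the following properties, for some unit vectors $e_1,\dots,e_m$. Each $H_a$ is the graph, in the direction $e_a$, of a Lipschitz subanalytic function on $e_a^\perp$. The set $H_{a+1}$ is also such a graph in the direction $e_a$, and it lies on or above $H_a$. The subgraphs of $H_{a+1}$ in the directions $e_a$ and $e_{a+1}$ coincide.

$5^\circ$. *Meyers' estimate* [10]. Let $u\in H^1(B_1)$ solve $\operatorname{div}(A\nabla u)=f$, where $A$ is bounded, measurable and uniformly elliptic. For $p>2$ close to $2$,
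$$\|\nabla u\|_{L^p(B_{1/2})}\le C\big(\|u\|_{H^1(B_1)}+\|f\|_{W^{-1,p}(B_1)}\big).$$
The constant and the range of $p$ depend only on $n$ and the ellipticity bounds.

### 2.2. Localization.

For the sake of the induction, we now allow $\Omega$ to be disconnected and $\Gamma$ to have measure zero. Let $\Sigma(p)$ be the set of $\lambda\ge0$ for which there are $u_j\in\mathcal H$ such that
$$\|u_j\|=1,\qquad \|Q_\lambda(u_j,\cdot)\|_{\mathcal H^*}\to0,\qquad \operatorname{supp}u_j\ \text{shrinks to }p .$$
This set is closed. By $1^\circ$ we have $\|u_j\|_0\to0$. Hence $q(u_j)/b(u_j)\to\lambda$, and so $\Sigma(p)\subset[\Lambda(p),\infty)$. We shall prove the following local statement.

**Theorem 2.1.** *For every $p\in\partial\Omega$, $\Sigma(p)=[\Lambda(p),\infty)$.*

It implies Theorem 1.1. Indeed, $u_j\to0$ weakly, so $\Sigma(p)\subset\sigma_{\rm ess}$. Conversely, let $\lambda<\lambda'<\lambda_\dagger$. The IMS formula
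$$\sum_iq(\phi_iu)=q(u)+\int_\Omega\sum_i|\nabla\phi_i|^2u^2\,dx,\qquad \sum_i\phi_i^2=1, \tag{2.1}$$
applied to a fine finite partition gives $q(u)\ge\lambda'b(u)-C\|u\|_0^2$. Thus $Q_\lambda$ is coercive up to a compact form, and $\lambda\notin\sigma_{\rm ess}$.

### 2.3. The planar case.

We recall the reduction to one dimension; cf. [12]. Consider the cusp $\{0<z<z_0,\ h_-(z)<y<h_+(z)\}$, where $h_\pm\in C^1$ and $h_\pm,h_\pm'\to0$ as $z\to0$. Assume that $j\in\{1,2\}$ of its two sides belong to $\Gamma$. Put $h=h_+-h_-$. Let $w(z)$ be the mean of $u$ over the cross-section, and let $u_\pm$ be the traces of $u$. Then
$$|u_\pm-w|^2\le h\int|\partial_yu|^2dy,\qquad hw'=\int\partial_zu\,dy+h_+'(u_+-w)-h_-'(u_--w).$$
Hence, for $\psi=\psi(z)$,
$$Q_\lambda(u,\psi)=\int(hw'\psi'-j\lambda w\psi)\,dz+o(1)\|u\|\,\|\psi\|$$
as the support of either $u$ or $\psi$ shrinks to the tip. For $u$ with such a support, we also have $q(u)\ge(1-o(1))\int hw'^2dz$ and $b(u)=j\int w^2dz+o(1)\|u\|^2$. Therefore $\Sigma$ and $\Lambda$ at the tip coincide with the corresponding objects for the equation
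$$-(hw')'=j\lambda w\qquad\text{at }z=0. \tag{2.2}$$

Suppose $h=cz^m(1+o(1))$ with $m>1$. We may replace $h$ by $cz^m$. Hardy's inequality for $m<2$, and the Liouville transformation for $m\ge2$, show that $\Sigma=[\Lambda,\infty)$. Here $\Lambda$ equals $\infty$, $c/(4j)$ or $0$ according as $m<2$, $m=2$ or $m>2$.

Near a boundary point, a planar subanalytic open set has finitely many components. By Puiseux's theorem, each of them is a cusp of the above kind, a sector of positive opening, or a punctured disc. Sectors have a compact trace operator. They contribute nothing, and neither do components which have no side in $\Gamma$. This proves Theorem 2.1 for $n=2$.

## 3. Logarithmic coordinates in a subanalytic domain.

We write $f\asymp g$ if $cg\le f\le Cg$, and we put $\chi(t)=\min\{1,(2-t)_+\}$.

### 3.1. A gradient inequality.

Let $f(x,\vartheta)\ge0$ be subanalytic on $\mathbb R^n\times(0,1)^j$, $j\ge0$. We call $f$ *moderate* if, for $x$ outside a closed nowhere dense subanalytic set, it is $C^1$ and satisfies $\vartheta_i(1-\vartheta_i)|\partial_{\vartheta_i}f|\le Cf$ for all $i$. For $j=0$ this is no restriction, and the next lemma is then well known; cf. [16].

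**Lemma 3.1.** *If $f$ is moderate, there is a closed nowhere dense subanalytic set $Z$ such that $|\nabla_xf|\le Cf/\operatorname{dist}(x,Z)$ for all $x\notin Z$ and all $\vartheta$.*

*Proof.* Let $j=0$, and apply $2^\circ$ in each variable $x_i$. Include in $Z$ the boundaries of the pieces, the graphs of the functions $c$, the set where $f$ is not $C^2$, and the boundaries of the sets $\{\pm\partial_i^2f>0\}$. Let $d=\operatorname{dist}(x,Z)$. On the segment through $x$ parallel to the $x_i$-axis, of half-length $d/2$, the function $f$ changes by a bounded factor and $\partial_if$ is monotone. Hence $d\,|\partial_if(x)|\le Cf(x)$. If $f$ depends subanalytically on a parameter $\mu$, the same proof gives a subanalytic family $Z_\mu$ and a constant independent of $\mu$.

Now let $j>0$. For generic $x$, the function $f(x,\cdot)$ is either zero or everywhere positive, and it suffices to work on the open set where it is positive. Put $g(x)=\sup_\vartheta|\nabla_x\log f|\in[0,\infty]$. Choose $\vartheta^\mu(x)$ subanalytically so that
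$$|\nabla_x\log f|(x,\vartheta^\mu(x))\ge\min\{g(x)/2,\mu\}.$$
Apply the case $j=0$ to $f(x,\vartheta^\mu(x))$, $\vartheta_i^\mu$ and $1-\vartheta_i^\mu$. The chain rule and moderateness give $\min\{g/2,\mu\}\le C/\operatorname{dist}(x,Z_\mu)$.

Suppose that $g=\infty$ on a ball. Then the frontier of $\{(x,1/\mu):x\in Z_\mu\}$ contains an $n$-dimensional ball. This is impossible, because the set itself has dimension at most $n$. So $g$ is generically finite, and we repeat the argument with $\mu=\infty$. $\boxtimes$

### 3.2. Cells and commuting vector fields.

A *cell system* consists of a subanalytic bi-Lipschitz map $x=G(y)$ of $\mathbb R^n$ onto itself and, for each level $k=1,\dots,n$, Lipschitz subanalytic functions
$$\xi_{k,0}\le\dots\le\xi_{k,m_k}\quad\text{of }(y_1,\dots,y_{k-1}),\qquad \xi_{k,m_k}-\xi_{k,0}\ge1.$$
We regard $x$ and $y$ as two coordinate systems on the same space. The set $U=\{\xi_{k,0}\le y_k\le\xi_{k,m_k}\text{ for all }k\}$ is bi-Lipschitz equivalent to a cube.

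The zero sets of the functions $z_{k,a}=y_k-\xi_{k,a}$ are the *walls* of level $k$. The *cells* are the subsets of $U$ on which all the $z_{k,a}$ have prescribed signs, $+$, $-$ or $0$. Where $\xi_{k,a}<y_k<\xi_{k,a+1}$, we put
$$w_{k,a}=\xi_{k,a+1}-\xi_{k,a},\qquad \theta_k=\frac{z_{k,a}}{w_{k,a}},\qquad s_k=\log\frac{\theta_k}{1-\theta_k}.$$

**Proposition 3.2.** *Given a bounded set, finitely many subanalytic sets $X$ and finitely many moderate functions $f$, there is a cell system such that the bounded set lies in the interior of $U$ and the following hold.*

(a) *On each cell, those $s_k$ which are defined form a coordinate system ranging over a whole Euclidean space. The fields $D_k=\partial/\partial s_k$, set equal to zero on the walls of level $k$, commute and are Lipschitz on $U$, both in $x$ and in $y$. Their lengths $\ell_k=|D_k|$ in the coordinates $x$ satisfy*
$$\ell_k\asymp\min_a|z_{k,a}|,\qquad\Big|\sum c_kD_k\Big|^2\asymp\sum c_k^2\ell_k^2. \tag{3.1}$$

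(b) *Each $X\cap U$ is a union of cells, and $\partial X\cap U\subset\{\ell_n=0\}$.*

(c) *On the open cells, $f$ is $C^1$, and $G$ and the $\xi_{l,a}$ are $C^2$. Moreover, $|D_kf|\le Cf$ and $|D_kw_{l,a}|\le Cw_{l,a}$, and $D_k\nabla G$ and $D_k\nabla\xi_{l,a}$ are bounded.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial.

*The last level.* Let $Z$ contain the boundaries $\partial X$, the exceptional sets of the functions $f$, and the sets given by Lemma 3.1. Apply $4^\circ$ to $Z$. Parametrize $H_1$ as a graph by $g_1:\mathbb R^{n-1}\to H_1$. Define successively $w_a\ge0$ and $g_{a+1}=g_a+w_ae_a\in H_{a+1}$. Put $\eta_1=0$ and $\eta_{a+1}=\eta_a+w_a$. Following [17], set
$$G_n(x',t)=g_a(x')+(t-\eta_a(x'))e_a\qquad\text{for }\eta_a(x')\le t\le\eta_{a+1}(x').$$
Use the same formula with $a=1$ below $\eta_1$, and with $a=m$ above $\eta_m$. The map $G_n$ is bi-Lipschitz on each band, and the images of the bands tile $\mathbb R^n$. So it is globally bi-Lipschitz. On each band, $\nabla G_n$ depends only on $x'$. Add two outer graphs, at a large constant distance from $\eta_1$ and $\eta_m$.

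On each band define
$$\tilde f(x';\theta,\vartheta)=f\big(G_n(x',\eta_a+\theta w_a),\vartheta\big),$$
with $\tilde f=0$ where $w_a=0$. The distance from the point in question to $Z$ is at least $c\,\theta(1-\theta)w_a$. By Lemma 3.1, $\tilde f$ is therefore a moderate function on $\mathbb R^{n-1}$ with one more parameter.

*The lower levels.* Apply the induction hypothesis to the following data.

- The functions are the $\tilde f$, the $w_a$, and the entries of $\nabla\eta_a$ and $\nabla G_n$ increased by a large constant.
- The sets are $\{x':G_n(x',\eta_a(x'))\in X\}$ and the exceptional sets of the functions just listed, including the set where some $g_a$ or $\eta_a$ is not $C^2$.
- The bounded set is the projection of the preimage under $G_n$ of the given one.

We obtain a map $G'$ and fields $D_k'$. Put $G=G_n\circ(G'\times\mathrm{id})$ and $\xi_{n,a}=\eta_a\circ G'$. Since $D_k$, $k<n$, is the lift of $D_k'$ which keeps $\theta_n$ fixed, (c) follows from the chain rule.

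Let $T^t$ be the flow of $D_k'$. The inequality $w_{n,a}\circ T^t\le e^{C|t|}w_{n,a}$ holds on the open cells, and hence everywhere. So over each cell of the base, $w_{n,a}$ is either zero or everywhere positive. This gives the coordinates in (a). It also gives (b): a cell off the walls of level $n$ is connected and misses $\partial X$, and the other cells are covered by the induction hypothesis.

*The Lipschitz property.* If $g$ is Lipschitz and $D_k'\nabla g$ is bounded on the open cells, then $D_k'g$ is Lipschitz. Indeed, $\nabla T^t=I+O(t)$, so the quotients $(g\circ T^t-g)/t$ are uniformly Lipschitz, and they converge on a dense set. Now
$$D_ky_n=D_k'\xi_{n,a}+\theta_nD_k'w_{n,a}\quad(k<n),\qquad D_n=\theta_n(1-\theta_n)w_{n,a}\,\partial_{y_n}.$$
These expressions are continuous on $U$. Their gradients are bounded, because $|\nabla\theta_n|\le C/w_{n,a}$ and $|D'_kw_{n,a}|\le Cw_{n,a}$. Thus the fields are Lipschitz in $y$. The same quotient argument, applied to $G$, shows that they are Lipschitz in $x$.

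Finally, in the coordinates $y$, the first $k-1$ components of $D_k$ vanish. The $k$-th component is $\theta_k(1-\theta_k)w_{k,a}$, and the remaining ones are bounded by a multiple of it. This gives (3.1). $\boxtimes$

We record some consequences. From the definitions,
$$|\nabla s_k|\le C/\ell_k,\qquad |s_k|\le C+|\log\ell_k|,\qquad \operatorname{vol}\{\ell_k<t\}\le Ct. \tag{3.2}$$
The flow of $D_j$ is bi-Lipschitz and preserves $D_k$. Hence the derivative of the Cartesian components of $D_k$ along $D_j$ satisfies
$$|D_j(D_k)|\le C\ell_k. \tag{3.3}$$

On a given cell, $s$ denotes the vector of its coordinates. Put $M=\sum_kD_k\otimes D_k$, and regard it as an operator in the tangent space of the cell. The measure of the cell is $J\,ds$, where $J=(\det M)^{1/2}$ is comparable to the product of the non-zero $\ell_k$.

### 3.3. Power-like functions and Hardy's inequality.

Call a positive subanalytic function on a cell *admissible* if its logarithm is Lipschitz in $s$. By (3.3) and Proposition 3.2(c), the following are admissible: the non-zero $\ell_k$, the density $J$, the non-zero differences $\xi_{k,b}-\xi_{k,a}$ with $b>a$, and the components of $D_k/\ell_k$ increased by $2$. Sums of admissible functions are admissible. Put
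$$V^0=\sum_ks_kD_k.$$

**Lemma 3.3.** *Let $f$ be admissible.*

(a) *We have $V^0\log f=\log f+O(1)$ almost everywhere on the cell.*

(b) *Write $s=(s_k,s')$. There is $N$ such that, for fixed $s'$, on each of the half-lines $\pm s_k\ge N(1+|s'|)$,*
$$\log f=\alpha s_k+\beta(s')+O(1).$$
*Here $\alpha$ belongs to a fixed finite set and $|\beta(s')|\le C(1+|s'|)$.*

*Proof.* Put $g=f/(1+f)$ and regard it as a function of $\theta\in(0,1)^d$. Apply $3^\circ$ to the closure of its graph and to the polynomials $\theta_k$, $1-\theta_k$, $g$, $1-g$. Discard the cubes on which one of these vanishes identically. Let $t$ be the coordinates of a remaining cube, and put $\tau_i=\log|t_i|$. Off the coordinate hyperplanes,
$$s=B\tau+a(t),\qquad \log f=\beta\cdot\tau+a_0(t),$$
where $B$ and $\beta$ are constant, and $a$, $a_0$ are analytic on the closed cube. These charts cover almost all of the cell.

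The field $\sum\tau_it_i\partial_{t_i}$ is bounded. It therefore takes $s$ to $s+O(1)$ and $\log f$ to $\log f+O(1)$. Since $\nabla_s\log f$ is bounded, the chain rule gives (a).

The Lipschitz property also gives $|\beta\cdot(\tau-\tau')|\le C|B(\tau-\tau')|+C$. Hence $\beta$ annihilates $\ker B$. It follows that at each point $\log f$ lies within a fixed distance $C$ of one of finitely many linear forms in $s$. On the half-lines in (b), forms with different coefficients of $s_k$ differ by more than $2C$. By continuity, $\log f$ stays within a bounded distance of a single form. $\boxtimes$

From now on $n\ge3$, $p=0$ and $r=|x|$. We fix a cell system with $\overline\Omega$ in the interior of $U$, for the sets $\Omega$, $\Gamma$ and $\{0\}$. Up to null sets, $\Omega$ is a union of open cells, and $\Gamma$ is a union of *faces*, that is, cells on which only $\ell_n$ vanishes.

All the $\ell_k$ vanish at $0$. Hence $\ell_k\le Cr$, and $r$ is admissible. Moving the coordinates $y_1,\dots,y_n$ successively to the nearest walls shows that every point lies within $C\max_k\ell_k$ of a zero-dimensional cell. There are finitely many such cells, so
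$$\max_k\ell_k\asymp r\quad\text{near }0. \tag{3.4}$$

**Lemma 3.4.** *Let $\emptyset\ne I\subset\{1,\dots,n\}$, $d=\sum_{k\in I}\ell_k$ and $\gamma>0$. There are $N$ and $C$ such that, for $0<\rho\le\frac12$, the inequality*
$$\int_\Omega v^2d^{-2}dx\le Cq(v)$$
*holds for every $v\in H^1(\Omega)$ which vanishes outside the set*
$$\{\ell_j\ge\rho\text{ for }j\notin I,\quad d\le\rho^N,\quad J\le d^{2+\gamma}\}.$$

*Proof.* By truncation, we may assume that $v$ is bounded. On an open cell put $Y=(d^2\log d)^{-1}\sum_{k\in I}s_kD_k$. On the set in question, (3.2) gives $|Y|\le C/d$ and $|s_j|\le C|\log\rho|$ for $j\notin I$. By Lemma 3.3(a), applied to $J$ and $d$,
$$\operatorname{div}Y=\frac{\log J-2\log d+O(|\log\rho|)}{d^2\log d}\ge\frac{\gamma}{2d^2},$$
provided that $N$ is large. Furthermore, $Jd^{-2}\le J^{\gamma/(2+\gamma)}$ decays exponentially in $|s|$. Integration over $s\in\mathbb R^n$ therefore gives $\int\operatorname{div}(v^2Y)\,dx=0$, and the Cauchy–Schwarz inequality completes the proof. $\boxtimes$

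If $|I|\ge3$, then $J\le Cd^3$, and the last condition is automatic with $\gamma=\frac12$. Taking $I=\{1,\dots,n\}$ and using (3.4), we obtain
$$\int_\Omega u^2r^{-2}dx\le C\|u\|^2,\qquad u\in\mathcal H. \tag{3.5}$$
In particular, functions vanishing near $0$ are dense in $\mathcal H$.

### 3.4. The field which raises lengths to a power.

In this subsection, $\nabla X$ denotes the derivative of a vector field $X$ along the cell under consideration.

**Proposition 3.5.** *Near $\overline\Omega$ there are Lipschitz fields $V_R$, each of them a combination of the $D_k$ with bounded coefficients, such that on every cell*
$$|V_R|\le Cr(1+|\log r|),\qquad |\nabla V_R|\le C(1+|s|).$$
*As $R\to\infty$, $V_R$ and $\nabla V_R$ converge almost everywhere on each cell. Their limits $V$ and $\nabla V$ satisfy*
$$\nabla V=\tfrac12\log M+O(1),\qquad V\log r=\log r+O(1). \tag{3.6}$$

*Proof.* The fields commute, so $D_k(V^0)=D_k+V^0(D_k)$. Apply Lemma 3.3(a) to $\ell_k$ and to the shifted components of $D_k/\ell_k$. This gives $V^0(D_k)=(\log\ell_k)D_k+O(\ell_k)$, and hence
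$$\nabla V^0=\sum_k(\log\ell_k)\,D_k\otimes ds_k+O(1). \tag{3.7}$$
The $D_k$ are not orthogonal, so this matrix is not symmetric. We correct it scale by scale.

Let $0<h\le h_0$, with $h_0$ small. Define a map $p=p_h$ recursively in the coordinates $y$ by
$$p_k=y_k-\sum_a\chi_a\prod_{a'<a}(1-\chi_{a'})\,\zeta_a,\qquad \zeta_a=y_k-\xi_{k,a}(p_1,\dots,p_{k-1}),\qquad \chi_a=\chi(|\zeta_a|/h).$$
It is Lipschitz uniformly in $h$, and $|x-p(x)|\le Ch$. With a large constant $C_1$, put
$$\Pi_h=M(M+h^2)^{-1},\qquad \Pi_h'=\sum_{\ell_j>h}D_j\otimes ds_j,$$
$$X_h=\Pi_h\big(x-p(x)\big)-\sum_j\Big(1-\chi\Big(\frac{\ell_j}{C_1h}\Big)\Big)(s_j-s_j\circ p)\,D_j .$$
Here $M$ acts in $\mathbb R^n$.

Write $M=AA^T$, where the columns of $A$ are the $D_k$. Since $\|(M+h^2)^{-1}A\|\le1/(2h)$, the matrix $\Pi_h$ is Lipschitz with constant $C/h$, and $|(I-\Pi_h)D_j|\le h$. Together with (3.2), this shows that $X_h$ is Lipschitz uniformly in $h$. It is a combination of the $D_k$ with bounded coefficients, and $|X_h|\le C\min\{h,r^2/h\}$.

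Put
$$\eta=\eta_h(x)=\sum_{k,a}\min\{|z_{k,a}|/h,\ h/|z_{k,a}|\},$$
so that $\int_0^\infty\eta_h\,dh/h\le C$. We claim that
$$\nabla X_h=\Pi_h-\Pi_h'+O(\eta). \tag{3.8}$$
All the terms are bounded, so we may assume that $\eta$ is small. Then each $|z_{k,a}|$ is either at most $\eta h$ or at least $h/\eta$. Call the level $k$ *thin* if the first alternative occurs for some $a$, and *thick* otherwise.

Induction on $k$ shows that $|x-p(x)|\le C\eta h$ and that all the cut-off functions in $p$ and $X_h$ are locally constant. Near $x$, we have $p_k=y_k$ for thick $k$. For thin $k$, we have $p_k=\xi_{k,a_k}(p_1,\dots,p_{k-1})$ with a fixed index $a_k$. Thus $p$ takes its values locally in a single cell, whose coordinates are the thick $s_j$. Consequently
$$\nabla p=\sum_{j\text{ thick}}D_j(p)\otimes d(s_j\circ p).$$

Now differentiate $X_h$. The terms which contain $\nabla\Pi_h$ or $\nabla D_j$ are $O(\eta)$. Therefore
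$$\nabla X_h=\Pi_h-\Pi_h'+\sum_{j\text{ thick}}\big(D_j(x)-\Pi_hD_j(p)\big)\otimes d(s_j\circ p)+O(\eta).$$
Each term of the sum is $O(h/\ell_j)=O(\eta)$. This proves (3.8).

On the tangent space of a cell, $\sum D_j\otimes ds_j$ is the identity. Hence
$$\int_0^{h_0}(\Pi_h-\Pi_h')\frac{dh}h=\tfrac12\log M-\sum_j(\log\ell_j)\,D_j\otimes ds_j+O(1). \tag{3.9}$$
The integral of the norm of the integrand is at most $C(1+|s|)$, because $|\log\ell_j|\le C(1+|s|)$.

Let $[t]_R$ denote $t$ truncated to $[-R,R]$, and set
$$V_R=\sum_k[s_k]_RD_k+\int_{1/R}^{h_0}X_h\frac{dh}h .$$
By (3.2), this field is Lipschitz and satisfies the stated bounds. The first formula in (3.6) follows from (3.7)–(3.9). The second follows from Lemma 3.3(a), since $\int_0^{h_0}|X_h|\,dh/h\le Cr$. $\boxtimes$

## 4. Blinking solutions form a Weyl sequence.

Assume that Theorem 2.1 holds in dimension $n-1$ and fails at $p=0$ in dimension $n$. Since $\Sigma(0)$ is closed, there are numbers
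$$\Lambda(0)<\lambda_0<\lambda_1<\lambda_2,\qquad[\lambda_0,\lambda_2]\cap\Sigma(0)=\emptyset. \tag{4.1}$$
We shall derive a contradiction.

### 4.1. Coercivity in small balls.

**Lemma 4.1.** *There is $\delta>0$ such that $q(u)\ge\lambda_1b(u)$ whenever $u$ is supported in a ball $B(x_0,\delta|x_0|)$ with $0<|x_0|<\delta$.*

*Proof.* Suppose that the inequality fails for arbitrarily small $\delta$. In this proof, $o(1)$ refers to $\delta\to0$. Put $r_0=|x_0|$ and $a=\sqrt\delta\,r_0$.

By (3.4), some $\ell_k(x_0)$ is at least $cr_0$. The field $D_k/\ell_k(x_0)$ has Lipschitz constant $C/r_0$, and its flow preserves $\Omega$ and $\Gamma$. Start this flow from the hyperplane through $x_0$ orthogonal to the field. We obtain $(1+o(1))$-bi-Lipschitz coordinates $(z,t)$, with $|z|,|t|<4a$, in which $\Omega$ and $\Gamma$ are cylinders. The cross-section $\omega\subset\mathbb R^{n-1}$ and its Steklov boundary are subanalytic. The forms change by a relative error $o(1)$, so we may work in the cylinder. Let $q_\omega$ and $b_\omega$ be the forms of the cross-section.

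We first find $v$ supported in $\{|z|<2a\}$, and numbers $\varkappa\ge1$ and $R\le a$ with $\varkappa R\to\infty$, such that for all $w$
$$|q_\omega(v,w)+\varkappa^2(v,w)_\omega-\lambda_2b_\omega(v,w)|\le o(1)\,\mathcal N(v)\,\mathcal N(w). \tag{4.2}$$
Here $v\neq0$ and $\mathcal N(w)^2=q_\omega(w)+b_\omega(w)+\varkappa^2\|w\|_0^2$.

Put $d(z)=a-|z|$ and $E_\tau(v)=q_\omega(v)+\tau^2\int v^2d^{-2}dz$. Let $F(\tau)$ be the infimum of $E_\tau/b_\omega$ over functions with compact support in $\{|z|<a\}$. It is concave in $\tau^2$, and hence continuous. The offending function $u$ is supported in $\{|z|,|t|\le2\delta r_0\}$. By Friedrichs' inequality in $t$, one of its slices $v$ satisfies
$$q_\omega(v)+(2\delta r_0)^{-2}\|v\|_0^2<\lambda_2b_\omega(v).$$
Thus $F(\tau_0)<\lambda_2$ for $\tau_0=1/(4\sqrt\delta)$. There are two cases.

$1^\circ$. *$F(\tau)=\lambda_2$ for some $\tau\ge\tau_0$.* Apply (2.1) to an almost minimizing function, using a partition subordinate to balls $B(z_i,\tau^{-1/2}d(z_i))$. One of the pieces $v$ satisfies $E_\tau(v)\le(1+C/\tau)\lambda_2b_\omega(v)$. For its ball put $R=\tau^{-1/2}d(z_i)$ and $\varkappa=\tau/d(z_i)$, so that $\varkappa R=\tau^{1/2}$.

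On the doubled ball, $\tau/d=\varkappa(1+o(1))$. The form $E_\tau-\lambda_2b_\omega$ is non-negative, so the Cauchy–Schwarz inequality gives (4.2) for $w$ supported in the doubled ball. Multiplying a general $w$ by a cut-off function, with gradient at most $C/R\le C\varkappa$, removes this restriction.

$2^\circ$. *$F(\tau)<\lambda_2$ for all $\tau\ge\tau_0$.* Then there are functions with $b_\omega=1$, $q_\omega\le\lambda_2$ and arbitrarily small $L^2$-norm. By (2.1), the local threshold of $\omega$ is at most $\lambda_2$ at some point of $\{|z|\le a\}$. The induction hypothesis gives a Weyl sequence for $\lambda_2$ at that point, and this sequence tends to zero in $L^2$. A distant member of it satisfies (4.2) with $R=a$ and $\varkappa=\tau_0^{1/2}/a$.

Now fix a non-zero $\phi\in C_c^\infty(-1,1)$, and put
$$g(t)=\varkappa^{-1}\phi(t/R)\sin\varkappa t,\qquad \tilde u(z,t)=g'(t)v(z).$$
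Then $\|\tilde u\|\asymp\sqrt R\,\mathcal N(v)$ and $\|g''+\varkappa^2g\|_{L^2}\le CR^{-1/2}$. For $W\in\mathcal H$ put
$$w=\int g'W\,dt=-\int g\,\partial_tW\,dt.$$
The two expressions together give $\mathcal N(w)\le C\sqrt R\,\|W\|$. Moreover,
$$Q_{\lambda_2}(\tilde u,W)=q_\omega(v,w)+\varkappa^2(v,w)_\omega-\lambda_2b_\omega(v,w)+\int(g''+\varkappa^2g)(v,\partial_tW)_\omega\,dt .$$
By (4.2), and since $\varkappa R\to\infty$, the right-hand side is $o(1)\|\tilde u\|\,\|W\|$. The supports of the functions $\tilde u$ shrink to $0$. Hence $\lambda_2\in\Sigma(0)$, contrary to (4.1). $\boxtimes$

### 4.2. The blinking solutions.

Fix a smooth function $\zeta$, $0\le\zeta\le1$, which equals $1$ near $0$ and is supported in $B(0,\delta/4)$. The form
$$\mathcal A_0(u)=\|u\|^2-(1+\lambda)\int_\Gamma\zeta u^2dS$$
has a trivial kernel for all but countably many $\lambda$. Fix such a $\lambda\in(\lambda_0,\lambda_1)$.

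Apply (2.1) to a partition subordinate to the balls of Lemma 4.1 and to $\{r>\delta/4\}$. For some $K$ we obtain
$$\mathcal A_0(u)+K\int_\Omega u^2r^{-2}dx\ge c\|u\|^2. \tag{4.3}$$
We now screen the point $0$ by a potential. Put
$$\mathcal A_\varepsilon(u)=q(u)+\int_\Omega Pu^2dx-\int_\Gamma Bu^2dS,\qquad P=1+\frac{K\chi(r/\varepsilon)}{r^2},\qquad B=(1+\lambda)\zeta-1 .$$
By (3.5), these forms are bounded on $\mathcal H$ uniformly in $\varepsilon$. Each differs from the coercive form in (4.3) by a compact form, which depends continuously on $\varepsilon>0$. So the number of negative directions of $\mathcal A_\varepsilon$ is finite, and it can change only at those $\varepsilon$ for which the kernel is non-trivial.

Since $\lambda>\Lambda(0)$, there are arbitrarily many functions with $\mathcal A_0<0$ whose supports are disjoint and avoid $0$. Here we use the density statement after (3.5). Thus the number of negative directions tends to infinity as $\varepsilon\to0$. Consequently, along a sequence $\varepsilon\to0$, there are functions $u=u^\varepsilon$ with
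$$\mathcal A_\varepsilon(u,v)=0\quad\text{for all }v\in\mathcal H,\qquad\|u\|=1. \tag{4.4}$$
Put $L=|\log\varepsilon|$. All constants below are independent of $\varepsilon$.

For a Lipschitz function $\psi$, (4.4) gives $\mathcal A_\varepsilon(\psi u)=\int|\nabla\psi|^2u^2dx$. Hence, by (4.3),
$$c\|\psi u\|^2\le\int_\Omega\Big(|\nabla\psi|^2+\frac{K(1-\chi(r/\varepsilon))}{r^2}\psi^2\Big)u^2dx. \tag{4.5}$$

**Lemma 4.2.** *We have $D_ku\in\mathcal H$ and $\|D_ku\|\le C$ for every $k$.*

*Proof.* Let $T^t$ be the flow of $D_k$, and put $v_t=u\circ T^t-u$. We have $\nabla T^t=I+O(t)$, $|D_kP|\le Cr^{-2}$ and $|D_kB|\le C$. A change of variables in (4.4), together with (3.5), gives $|\mathcal A_\varepsilon(v_t,v)|\le C|t|\,\|v\|$. Since $\ell_k\le Cr$, we also have $\int v_t^2r^{-2}dx\le Ct^2q(u)$. Now (4.3) yields $\|v_t\|\le C|t|$. $\boxtimes$

### 4.3. The solutions do not concentrate at the walls.

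Let $\ell_*$ be the smallest of the non-zero $\ell_k$ at a given point. Define the measure
$$d\mathfrak m=(|\nabla u|^2+u^2r^{-2})\,dx|_\Omega+u^2\,dS|_\Gamma .$$
Its total mass is bounded.

**Lemma 4.3.** *There are $N$ and $\gamma>0$ such that $\mathfrak m\{\ell_*<t\}\le Ct^\gamma$ for $t\le\varepsilon^N$. Consequently,*
$$\int(1+|s|)\,d\mathfrak m\le CL,\qquad\int\log(2+|s|)\,d\mathfrak m\le C\log L. \tag{4.6}$$

*Proof.* The bounds (4.6) follow from the first assertion by (3.2) and Jensen's inequality.

Let $\rho\le\varepsilon$, and let $\mathcal P$ denote any quantity bounded by a constant times a fixed power of $1/\rho$. For $I\ne\emptyset$ put
$$E_I(\rho,t)=\{\ell_j\ge\rho\text{ for }j\notin I,\quad \ell_k<t\text{ for }k\in I\}.$$
If $I=\{n\}$, remove $\Gamma$ from this set. It suffices to prove that, for some $N$ and $\gamma>0$,
$$\mathfrak m(E_I(\rho,t))\le\mathcal P\,t^\gamma\qquad\text{for }t\le\rho^N. \tag{4.7}$$
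Indeed, choose $\rho_0,\dots,\rho_n$ with $\rho_{i+1}=\rho_i^{N_1}$ and $\rho_n=t$, where $N_1$ is large. If $\ell_*<t$ at a point, then one of the $n$ intervals $[\rho_{i+1},\rho_i)$ contains none of the $\ell_k$. The point therefore lies in some $E_I(\rho_i,\rho_{i+1})$. By (4.7), the mass of this set is at most $C\rho_{i+1}^{\gamma/2}$, which is a positive power of $t$.

To prove (4.7), put $d=\sum_{k\in I}\ell_k$.

$1^\circ$. *The case $|I|\ge3$.* Take a cut-off function $\phi$ which equals $1$ on $E_I$, satisfies $|\nabla\phi|\le\mathcal P$, and is supported in the set of Lemma 3.4 with $\rho/2$ in place of $\rho$. Use (4.5) with $\psi=\phi\min\{d^{-\gamma},T\}$. The derivative of the second factor contributes at most $C\gamma^2\int\psi^2u^2d^{-2}dx$. For small $\gamma$, this is absorbed by means of Lemma 3.4.

The other terms are at most $\mathcal P\int u^2d^{-2\gamma}dx$. For small $\gamma$, this integral is bounded, by Hölder's inequality, (3.2) and the embedding of Section 2.1. Let $T\to\infty$ and use Lemma 3.4 once more, together with $d\le Cr$. We obtain $\int_{\{\phi=1\}}d^{-2\gamma}d\mathfrak m\le\mathcal P$, and (4.7) follows.

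$2^\circ$. *Reduction of the case $|I|\le2$.* Now $r\ge c\rho$ on $E_I$, because $n\ge3$. Let $N'$ be large, and take $N$ larger still. We can cover $E_I$ by at most $\mathcal P$ neighbourhoods of size $\rho^{N'}$. Their centres $x^1$ can be chosen so that $\ell_k(x^1)=0$ for $k\in I$ and $\ell_j(x^1)\ge\rho/2$ for $j\notin I$. It suffices to prove (4.7) in each neighbourhood.

The non-zero differences $\xi_{k,b}-\xi_{k,a}$ are admissible on the cell of $x^1$, and $|s(x^1)|\le C|\log\rho|$. So these differences are at least $1/\mathcal P$ at $x^1$. For large $N'$, only walls through $x^1$ meet the neighbourhood.

If $n\notin I$, the neighbourhood does not meet $\partial\Omega$. If $I=\{n\}$, each component of $\Omega$ in it is uniformly bi-Lipschitz equivalent to a ball or a half-ball.

Let $I=\{k,n\}$. Use the flows of the $D_j$, $j\notin I$, with time rescaled by $\ell_j(x^1)$. They identify the neighbourhood, in a uniformly bi-Lipschitz way, with the product of an $(n-2)$-dimensional cube and the slice $\{s_j=s_j(x^1),\ j\notin I\}$. The slice is a Lipschitz graph over the $(y_k,y_n)$-plane, in which we place the origin at $x^1$. In this plane, $\partial\Omega$ consists at most of the origin and finitely many Lipschitz half-graphs over $\{\pm y_k>0\}$.

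Consider a component of $\Omega$ in the slice. If it contains a vertical half-axis, it is uniformly bi-Lipschitz equivalent, in the inner metric, to a half-disc or a disc; a puncture is removable. Otherwise it lies between two half-graphs on the same side. By admissibility and Lemma 3.3(b), its width then satisfies
$$|y_kw'|\le Cw,\qquad w\asymp\beta|y_k|^\alpha .$$
Here $\alpha$ belongs to a fixed finite set, and $\beta^{\pm1}\le\mathcal P$ with an exponent independent of $N'$. Since $w\le C|y_k|$, we have $\alpha\ge1$.

$3^\circ$. *Cuspidal components.* If $\alpha>1$, then on the component
$$J\le C\ell_k\ell_n\le C\beta d^{1+\alpha}\le d^{2+(\alpha-1)/2}$$
for large $N'$. Thus Lemma 3.4 applies. We repeat the argument of $1^\circ$, with a cut-off function which vanishes on the other components.

$4^\circ$. *The other components.* If $\alpha=1$, then $\beta\le C$. The component is uniformly bi-Lipschitz equivalent to a straight wedge of opening $\pi/\nu$, where $\nu\asymp1/\beta$ is an integer. The half-ball is the case $\nu=1$. Even reflections produce from such a wedge a uniformly elliptic equation in a full ball.

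The right-hand side of this equation consists of an $L^2$-function and of $L^2$-densities on at most $2\nu\le\mathcal P$ half-hyperplanes. Its norm in $W^{-1,p}$ is at most $\mathcal P$ for $p>2$ close to $2$. The same is true if the component is already a ball. By Meyers' estimate and the Sobolev and trace inequalities, $\nabla u$, $u$ and the trace of $u$ have $L^p$-norms at most $\mathcal P$ in a smaller ball, with a fixed $p>2$.

Finally, $\{\ell_k<t\}$ has volume $O(t)$, and for $k<n$ its intersection with $\Gamma$ has area $O(t)$. Hölder's inequality gives (4.7). $\boxtimes$

### 4.4. The entropy estimate.

Below, an integrand with the factor $\nabla u$ or $u^2$ is understood to vanish where that factor does.

**Lemma 4.4.** *Each of the integrals*
$$\int_\Omega\Big\langle\log\Big(1+\frac M{Ju^2}\Big)\nabla u,\nabla u\Big\rangle dx,\qquad\int_\Omega\frac{u^2}{r^2}\log\Big(1+\frac{r^2}{Ju^2}\Big)dx,\qquad\int_\Gamma u^2|\log(Ju^2)|\,dS$$
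*is at most $C\log L$.*

*Proof.* We work on one cell at a time. Put $\tau(s)=(2+|s|)^{-n}$, so that $\int\tau^2ds<\infty$. For $f>0$,
$$\log(1+1/f)\le\log(1+\tau^{-2})+\log(1+\tau^2/f). \tag{4.8}$$
Hence
$$\int f\log(1+1/f)\,ds\le C\int f\log(2+|s|)\,ds+C.$$
Take $f=Ju^2/r^2$ on an open cell and use (4.6). This bounds the second integral.

On a face, take $f=Ju^2$. The same inequality bounds the part of the third integral where $f\le1$. By Lemma 4.2 and the admissibility of $J$, the function $\sqrt J\,u$ is bounded in $H^1(\mathbb R^{n-1},ds)$. Sobolev's inequality then gives $\int f\log(1+f)\,ds\le C$, which bounds the other part.

For the first integral, note that
$$\log(1+M/a)=\int_a^\infty M(M+t)^{-1}\frac{dt}t,\qquad M(M+t)^{-1}=A(A^TA+t)^{-1}A^T .$$
By (3.1), $A^TA\ge c\operatorname{diag}(\ell_k^2)$. Therefore, with $\kappa_k=J\ell_k^{-2}$, the first integral is at most
$$C\sum_k\int\kappa_k|D_ku|^2\log\Big(1+\frac1{\kappa_ku^2}\Big)ds .$$
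Apply (4.8) with $f=\kappa_ku^2$. The first of the resulting terms is at most $C\log L$, by (4.6).

For the second term we use the following inequality, valid on an interval of length one for any constant $\tau>0$:
$$\int v'^2\log(1+\tau^2/v^2)\le C\tau\,(\|v'\|_{L^2}+\|v''\|_{L^2}). \tag{4.9}$$
To prove it, let $H(v)=\int_0^v\log(1+\tau^2/t^2)\,dt$, so that $|H|\le\pi\tau$. Integrate $v'\,(H(v))'$ by parts, first with the integrand of $H$ truncated, and pass to the limit by monotone convergence.

On unit intervals in the variable $s_k$, both $\kappa_k$ and $\tau$ are comparable to constants. Apply (4.9) on these intervals, sum, and integrate over the other variables. The Cauchy–Schwarz inequality bounds the second term by
$$C\Big(\int\tau^2ds\Big)^{1/2}\Big(\int\kappa_k(|D_ku|^2+|D_k^2u|^2)\,ds\Big)^{1/2}\le C\big(q(u)+q(D_ku)\big)^{1/2}.$$
This is bounded by Lemma 4.2. $\boxtimes$

### 4.5. The virial identity and the end of the proof.

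Let $X$ be a Lipschitz field which is a combination of the $D_k$ with bounded coefficients. Its flow $\Phi_t$ preserves every cell. Put
$$\mathcal A^t(v,w)=\mathcal A_\varepsilon(v\circ\Phi_{-t},w\circ\Phi_{-t}).$$
By (4.4), both $\mathcal A^t(u,u\circ\Phi_t)$ and $\mathcal A_\varepsilon(u,u\circ\Phi_t)$ vanish. The forms $(\mathcal A^t-\mathcal A_\varepsilon)/t$ are uniformly bounded, and their coefficients converge in measure as $t\to0$. Moreover, $u\circ\Phi_t\to u$ in $\mathcal H$. In the limit we obtain
$$\int_\Omega\Big(|\nabla u|^2\operatorname{div}X-2\langle\nabla X\,\nabla u,\nabla u\rangle+(P\operatorname{div}X+XP)u^2\Big)dx=\int_\Gamma(B\operatorname{div}_\Gamma X+XB)u^2dS. \tag{4.10}$$

Take $X=V_R$ and let $R\to\infty$. Proposition 3.5 and (4.6) justify dominated convergence. By (3.6), the divergence of $V$ equals $\log J+O(1)$, both on the open cells and on the faces. Also $VB=O(1)$. Let $\Theta=\Omega\cap\{\varepsilon<r<2\varepsilon\}$. Since $\chi'=-1$ on $(1,2)$, the second formula in (3.6) gives
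$$VP\ge-2P\log r+KL\,r^{-2}\mathbf 1_\Theta-Cr^{-2}.$$
Thus (4.10) yields
$$KL\int_\Theta\frac{u^2}{r^2}dx\le C-\int_\Omega\langle\log(JM^{-1})\nabla u,\nabla u\rangle dx-\int_\Omega Pu^2\log\frac J{r^2}\,dx+\int_\Gamma Bu^2\log J\,dS. \tag{4.11}$$

Next, test (4.4) with $u\,[\log u^2]_R$. The term arising from the derivative of the logarithm is non-negative, and we drop it. By Lemma 4.4 and (4.6), the function $u^2\log u^2$ is integrable over $\Gamma$. For the same reason, the negative parts of $|\nabla u|^2\log u^2$ and $Pu^2\log u^2$ are integrable over $\Omega$. Fatou's lemma now gives
$$0\le-\int_\Omega|\nabla u|^2\log u^2\,dx-\int_\Omega Pu^2\log u^2\,dx+\int_\Gamma Bu^2\log u^2\,dS. \tag{4.12}$$

Add (4.11) and (4.12). In every logarithm, $J$ is then replaced by $Ju^2$. Since $0<P\le Cr^{-2}$ and $B$ is bounded, Lemma 4.4 bounds the sum from above. We arrive at the key estimate
$$\int_\Theta u^2r^{-2}dx\le C\,\frac{\log L}L\longrightarrow0. \tag{4.13}$$

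Take $\psi=\chi(r/\varepsilon)$ in (4.5). The right-hand side is bounded by a multiple of the integral in (4.13), so $\|\psi u\|\to0$. By (3.5) and (4.13), we get $\int_{\Omega\cap\{r<2\varepsilon\}}u^2r^{-2}dx\to0$. Using (4.4) and (3.5) again, we conclude that
$$\|\mathcal A_0(u^\varepsilon,\cdot)\|_{\mathcal H^*}\to0 .$$
The kernel of $\mathcal A_0$ is trivial. Hence $u^\varepsilon\to0$ weakly, and $\|u^\varepsilon\|_0\to0$.

Let $\phi$ be a fixed cut-off function which equals $1$ near $0$ and is supported in $\{\zeta=1\}$. By (4.5) with $\psi=1-\phi$, we have $\|(1-\phi)u^\varepsilon\|\to0$. Therefore
$$\|\phi u^\varepsilon\|\to1,\qquad\|Q_\lambda(\phi u^\varepsilon,\cdot)\|_{\mathcal H^*}\to0 .$$
The support of $\phi$ can be taken arbitrarily small, so $\lambda\in\Sigma(0)$. This contradicts (4.1). Theorem 2.1, and with it Theorem 1.1, is proved. $\boxtimes$

## 5. Concluding remarks.

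### 5.1. The blunted domains.

We prove Corollary 1.2. The set $S$ has finite $(n-2)$-dimensional measure, and hence zero capacity. Bounded functions are dense in $\mathcal H$. So the union of the spaces $\mathcal H^\varepsilon$ is dense, and it suffices to prove the general statement.

By the embedding of Section 2.1 and the connectedness of $\Omega$, the form $q+b$ is an equivalent scalar product. Let $\mathcal S$ be the bounded self-adjoint operator of the form $b$ in this scalar product. Then $\lambda\in\sigma$ if and only if $(1+\lambda)^{-1}$ belongs to the spectrum of $\mathcal S$. The compressions of $\mathcal S$ to $\mathcal H^\varepsilon$ converge strongly to $\mathcal S$. Hence $\operatorname{dist}(\lambda,\sigma^\varepsilon)\to0$ for $\lambda\in\sigma$.

If $\lambda\notin\sigma$, then $\lambda<\lambda_\dagger$ by Theorem 1.1. So $\lambda$ is negative or lies strictly between two consecutive min-max values of $q/b$. Each min-max value over $\mathcal H^\varepsilon$ converges from above to the corresponding value over $\mathcal H$. Therefore $\sigma^\varepsilon$ avoids a fixed neighbourhood of $\lambda$ for small $\varepsilon$. $\boxtimes$

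### 5.2. A cusp in which the blinking eigenvalues are spurious.

Take $\Gamma=\partial\Omega$, and let $\Omega\subset\mathbb R^2$ be smooth except for the cusp
$$|y|<z^2a(-\log z),\qquad a(t)=1+\delta\cos t,\qquad 0<z<z_0,$$
where $\delta>0$ is small. This cusp is bounded by two $C^{1,1}$ curves and is bi-Lipschitz equivalent to $\{|y|<z^2\}$.

The essential spectrum is generated at the tip, so by Section 2.3 it is that of (2.2) at $z=0$. The substitution $z=e^{-t}$, $w=e^{t/2}v$ turns (2.2) into the periodic problem with the form $\int a\,(v'+v/2)^2dt$ in $L^2(dt)$.

For $\delta=0$, the lowest antiperiodic eigenvalue of this problem is $\frac12$. It is double, with eigenfunctions $e^{\pm it/2}$. On these functions, after normalization, the perturbation $\int\cos t\,|v'+v/2|^2dt$ has zero diagonal entries and off-diagonal entries of modulus $\frac14$. Hence $\sigma_{\rm ess}$ has a gap with the endpoints
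$$\tfrac12\pm\tfrac\delta4+O(\delta^2).$$

Now blunt the cusp at $z=\varepsilon$, with the Dirichlet condition on the cut. Each eigenvalue $\lambda_j^\varepsilon$ is continuous in $\varepsilon$. As $\varepsilon\to0$, it decreases to a limit not exceeding $\lambda_\dagger$. For fixed $\varepsilon$, we have $\lambda_j^\varepsilon\to\infty$ as $j\to\infty$. Thus every point of the gap is an eigenvalue of the blunted problem for a sequence $\varepsilon\to0$, although at most countably many of these points belong to $\sigma$.

So eigenvalues blink in this domain too, but they do not generate its spectrum. The conclusions of Theorem 1.1 and Corollary 1.2 are not preserved by bi-Lipschitz maps.

### 5.3. The type of the spectrum.

Theorem 1.1 determines the essential spectrum as a set. Since the half-line has no isolated points, the range of $Q_\lambda$ fails to be closed for every $\lambda\ge\lambda_\dagger$. In this sense the whole half-line is continuous spectrum. We have not proved that it is absolutely continuous, and we make no claim about its multiplicity. Embedded eigenvalues do occur, already for symmetric peaks [12].
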